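\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A short proof of the Wachter limit for cointegration tests in large VARs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johansen's cointegration test is built from the squared sample canonical
correlations between the changes and the lagged levels of a vector time series.
Onatski and Wang showed that, when the dimension of a Gaussian VAR grows in
proportion to the sample size, the empirical distribution of these quantities
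almost surely approaches a Wachter distribution. We give a short, self-contained
proof of their theorem in its full generality. Differentiating one positive
semi-definite matrix along rotations of the data yields a $2\times2$ equation for
the limit, and two elementary integrals reduce this equation to a quadratic. No
limit theorem for random matrices is used.
\end{abstract}

\section{Introduction}

The likelihood ratio test of Johansen (1988, 1991) finds too much cointegration
when the number of series, $p$, is not small relative to the number of
observations, $T$. Onatski and Wang (2016, 2018) explain this by letting $p$ and
$T$ diverge together. Their main result, Theorem 1 of the 2016 paper, says that
if $p/T\rightarrow c\in(0,1]$, then the empirical distribution of the squared
sample canonical correlations behind the test converges, almost surely (a.s.), to
the \textit{Wachter distribution} with parameters $c/(1+c)$ and $2c/(1+c)$. This
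family of distributions was found by Wachter (1980) for two independent samples.
The difficulty in the cointegration problem is that one of the samples is a
function of the other.

We know of two approaches to the result, both surveyed in Bykhovskaya and Gorin
(2024, ch.\ 5). Onatski and Wang (2016) remove one pair of frequencies at a time
from the resolvent of a product of four dependent random matrices. Repeated
applications of the Sherman--Morrison--Woodbury formula lead them to eight
auxiliary traces and four separately derived equations. They then have to bound
denominators away from zero and to exclude degenerate cases and spurious complex
solutions.

Bykhovskaya and Gorin (2022a) replace the cyclic lag operator by a uniformly
random orthogonal matrix. They identify the modified model with the Jacobi
ensemble by computing matrix integrals, estimate the effect of the replacement,
and appeal to the known asymptotics of that ensemble. This gives much finer
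information, down to individual eigenvalues. As for the Wachter limit, it is
obtained in this way for $c<1/2$ and in probability (see Bykhovskaya and Gorin
(2022b), Theorem 3).

In this paper, we prove the a.s.\ convergence for all $c\in(0,1]$ without
Woodbury expansions and without an auxiliary ensemble. We arrange the sample
covariance matrices as blocks of a single matrix, which is positive definite when
the argument of the Stieltjes transform is real and larger than one. Rotations do
not change the distribution of a Gaussian sample, and differentiating this
statement once gives a closed equation for a $2\times2$ matrix. Positive
definiteness supplies the necessary bounds and selects the correct solution.
Beyond linear algebra and basic probability, we need only Azuma's inequality and
the Stieltjes inversion formula.

Several of the ideas are borrowed. The low-rank reduction to a random walk, the
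passage to a filter with Fourier eigenvectors, and the plan of computing the
Stieltjes transform come from Onatski and Wang (2016), and our $2\times2$
equation takes the place of their system. Bykhovskaya and Gorin (2022a) view the
problem as one about a rotationally invariant subspace and its linear image, as
we do. Deriving equations for Stieltjes transforms by differentiation along the
symmetry group is the method of Pastur and Vasilchuk (2000). Block linearization
and matrix-valued transforms appear in Haagerup and Thorbj{\o}rnsen (2005), and
Yang (2020) linearizes the canonical correlation problem for independent samples.
Our equation is a matrix analog of the free compression formula of Nica and
Speicher (1996), and our martingale argument is a standard one (see Bai and
Silverstein (2010)). We do not rely on the results of any of these works.

Section 2 states the theorem and describes the argument. Section 3 concludes. The
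complete proof is in the Appendix.

\section{The Wachter limit}

Let the $p$-dimensional data satisfy
\begin{equation}
\Delta X_{t}=\Pi X_{t-1}+\sum_{i=1}^{k-1}\Gamma_{i}\Delta X_{t-i}+\Psi F_{t}
+\varepsilon_{t},\qquad t=1,...,T,\label{dgp}
\end{equation}
where the $\varepsilon_{t}$ are i.i.d.\ $N(0,\Sigma)$ with $\Sigma>0$. The
$d_{F}$-dimensional vectors $F_{t}$ and the initial values are arbitrary and may
be random. Nothing is assumed about the characteristic roots. Write
$r=\rank\Pi$ and $\Gamma=[\Gamma_{1},...,\Gamma_{k-1}]$.

Let $R_{0}$ and $R_{1}$ be the $T\times p$ matrices of OLS residuals obtained by
regressing $\Delta X_{t}$ and $X_{t-1}$ on $d_{D}$ deterministic variables, and
let $S_{ij}=R_{i}'R_{j}/T$. The squared sample canonical correlations
$\lambda_{1},...,\lambda_{p}$ are the eigenvalues of
$S_{01}S_{11}^{-1}S_{01}'S_{00}^{-1}$. Equivalently, they are the $p$ largest
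eigenvalues of $P_{0}P_{1}P_{0}$, where $P_{i}$ is the orthogonal projection on
the column space of $R_{i}$. We use the latter description as the definition if
$S_{00}$ or $S_{11}$ is singular. The empirical distribution function (d.f.) of
the $\lambda$'s is denoted by $F_{p,T}(\lambda)$.

The Wachter d.f.\ $W(\lambda;c/(1+c),2c/(1+c))$ corresponds to an atom of size
$\max\{0,2-1/c\}$ at one, together with the density
\begin{equation}
\frac{1+c}{2\pi c}\,\frac{\sqrt{(b_{+}-\lambda)(\lambda-b_{-})}}
{\lambda(1-\lambda)}\ \text{ on }[b_{-},b_{+}],\qquad
b_{\pm}=\frac{c\left(\sqrt{2}\pm\sqrt{1-c}\right)^{2}}{(1+c)^{2}}.
\label{density}
\end{equation}
We write $p,T\rightarrow_{c}\infty$ when $p$ and $T$ diverge with $p\leq T$ and
$p/T\rightarrow c\in(0,1]$.

\begin{theorem}[Onatski and Wang]\label{main}
Let the data satisfy (\ref{dgp}), and put $d=d_{D}+d_{F}+r+\rank\Gamma$. If
$d/p\rightarrow0$ as $p,T\rightarrow_{c}\infty$, then, almost surely,
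\[
F_{p,T}(\lambda)\Rightarrow W\left(\lambda;c/(1+c),2c/(1+c)\right),
\]
where $\Rightarrow$ stands for weak convergence.
\end{theorem}

\begin{remark}
The original statement also requires $k/p\rightarrow0$. The proof below does not
need this condition.
\end{remark}

The argument runs as follows. Up to a scale factor and terms of small rank, the
lagged levels are obtained from the innovations by applying a matrix whose
eigenvalues are $1+\ii x_{j}$, where the $x_{j}$ are quantiles of the Cauchy
distribution
\[
\nu(\dd x)=\frac{\dd x}{\pi(1+x^{2})}.
\]
For $z>1$, we represent $\frac{1}{T}\sum_{i}(z-\lambda_{i})^{-1}$ as the upper
left entry of a positive definite $2\times2$ matrix. Rotational invariance forces
any limit $G$ of that matrix to satisfy
\begin{equation}
G=\int\left(\omega(x)+(1-c)G^{-1}\right)^{-1}\nu(\dd x),\qquad
\omega(x)=\begin{pmatrix}z&1+\ii x\\1-\ii x&1+x^{2}\end{pmatrix}.
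\label{key}
\end{equation}
The determinant of the matrix inverted under the integral is linear in $x^{2}$,
so the integral is elementary. We find that $g=G_{11}/c$ solves
\begin{equation}
cz(z-1)g^{2}+(z-c-cz)g-1=0,\label{quadratic}
\end{equation}
and the positive root of (\ref{quadratic}) is $\int(z-\lambda)^{-1}\dd W$. The
cases $c<1/2$, $c=1/2$, $1/2<c<1$ and $c=1$ need no separate treatment.

\section{Conclusion}

We have derived the Wachter limit from the rotational invariance of the
innovations and the Cauchy spectrum of the summation operator. The first gives
equation (\ref{key}), and the second makes it solvable in closed form. The proof
makes essential use of the Gaussian assumption in Theorem \ref{main}, so other
error distributions would call for an additional argument. Like the theorem, it
says nothing about the largest canonical correlations, for which we refer to
Bykhovskaya and Gorin (2022a).

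\section{Appendix}

\subsection{Proof of Theorem \ref{main}}

Below, $\Vert\cdot\Vert$ is the spectral norm and $\Vert\cdot\Vert_{1}$ is the
sum of the singular values. Inequalities between Hermitian matrices refer to the
positive semi-definite order.

\subsubsection{Reduction to a Gaussian matrix and its image}

Let $K$ be the $T\times T$ matrix with entries $1$ on and above the diagonal and
$-1$ below it. Let $\varepsilon$ be the $T\times p$ matrix with rows
$\varepsilon_{t}'$, and let $\xi=\varepsilon\Sigma^{-1/2}$. The entries of $\xi$
are i.i.d.\ $N(0,1)$, and its rank is a.s.\ $p$. Denote by
$\tilde{\lambda}_{1},...,\tilde{\lambda}_{p}$ and $\tilde{F}_{p,T}$ the squared
canonical correlations and their empirical d.f.\ when $(R_{0},R_{1})$ is replaced
by $(\xi,K\xi)$.

\begin{lemma}\label{reduction}
$\sup_{\lambda}|F_{p,T}(\lambda)-\tilde{F}_{p,T}(\lambda)|\leq6(d+1)/p$.
\end{lemma}

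\paragraph{Proof of Lemma \ref{reduction}.}
All the vectors $\Delta X_{t}-\varepsilon_{t}$ lie in the column space of
$[\Pi,\Gamma,\Psi]$, whose dimension is at most $d-d_{D}$. So do their partial
sums $X_{t-1}-X_{0}-\sum_{s<t}\varepsilon_{s}$. The $t$-th row of
$-K\varepsilon/2$ equals $\sum_{s<t}\varepsilon_{s}'$ plus a vector that does not
depend on $t$. Taking residuals changes a data matrix by a matrix of rank at most
$d_{D}$. Hence both $R_{0}-\varepsilon$ and $R_{1}+K\varepsilon/2$ have rank at
most $d+1$.

Two $T\times p$ matrices whose difference has rank at most $d+1$ agree on a
subspace of $\mathbb{R}^{p}$ of codimension at most $d+1$. The image of this
subspace has codimension at most $d+1$ in each column space, so the projections
on the two column spaces differ by a matrix of rank at most $2(d+1)$. Now
$\varepsilon$ and $-K\varepsilon/2$ have the same column spaces as $\xi$ and
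$K\xi$. Thus the replacement changes $P_{0}P_{1}P_{0}$ by a matrix of rank at
most $6(d+1)$. By eigenvalue interlacing, the number of eigenvalues above any
$\lambda\geq0$ changes by at most $6(d+1)$. $\square$

\bigskip

It therefore suffices to prove the theorem for $\tilde{F}_{p,T}$. We shall need
the spectrum of $K$. If $\zeta^{T}=-1$, then
\[
\sum_{s=t}^{T}\zeta^{s}-\sum_{s=1}^{t-1}\zeta^{s}=\frac{2}{1-\zeta}\,\zeta^{t},
\]
so $(\zeta,...,\zeta^{T})'$ is an eigenvector. The $T$ choices
$\zeta=e^{2\ii\theta_{j}}$ with $\theta_{j}=(j-1/2)\pi/T$ give mutually
orthogonal vectors. Hence $K$ is unitarily diagonalizable, with eigenvalues
\begin{equation}
1+\ii x_{j},\qquad x_{j}=\cot\theta_{j},\qquad j=1,...,T.\label{spectrum}
\end{equation}
Its singular values $\sigma_{1}\geq...\geq\sigma_{T}$ are the numbers
$1/\sin\theta_{j}$. Since $\sin\theta\geq2\theta/\pi$ on $[0,\pi/2]$, the sines,
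in increasing order, are no smaller than $1/T,1/T,3/T,3/T,...$ Therefore,
\begin{equation}
1\leq\sigma_{j}\leq2T/j.\label{singular}
\end{equation}

\subsubsection{An equation for the Stieltjes transform}

Fix a real $z>1$. The constants in all $O(\cdot)$ terms below are non-random and
depend only on $z$ and $c$. Define
\[
\Omega=\begin{pmatrix}zI_{T}&K\\K'&K'K\end{pmatrix},\qquad
\Xi=\begin{pmatrix}\xi&0\\0&\xi\end{pmatrix}.
\]
The inequalities $|2u'Kv|\leq z^{-1/2}(z\Vert u\Vert^{2}+\Vert Kv\Vert^{2})$ and
$K'K\geq I_{T}$ yield
\begin{equation}
(1-z^{-1/2})I_{2T}\leq\Omega\leq2z\,(I_{2}\otimes K'K).\label{sandwich}
\end{equation}
In the same way, $\omega(x)\geq(1-z^{-1/2})I_{2}$ for all real $x$. Put
\[
M=\Xi'\Omega\Xi,\qquad H=\Xi M^{-1}\Xi',\qquad J=I_{2T}-H\Omega.
\]

For a $2T\times2T$ matrix $Y$ with $T\times T$ blocks $Y_{ab}$, $a,b=1,2$, let
$\tau(Y)$ be the $2\times2$ matrix with entries $\frac{1}{T}\tr Y_{ab}$. Since
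$u'\tau(Y)v=\frac{1}{T}\tr[(u\otimes I_{T})'Y(v\otimes I_{T})]$, the map $\tau$
preserves the semi-definite order, and
$\Vert\tau(Y)\Vert\leq\Vert Y\Vert_{1}/T$. We have two exact identities:
\begin{equation}
\tau(H)_{11}=\frac{1}{T}\sum_{i=1}^{p}\frac{1}{z-\tilde{\lambda}_{i}},\qquad
\tau(J)=\tau(J')=\left(1-\frac{p}{T}\right)I_{2}.\label{exact}
\end{equation}
The first holds because $\tr H_{11}=\tr[\xi'\xi(M^{-1})_{11}]$, and the block
$(M^{-1})_{11}$ is the inverse of
$z\xi'\xi-\xi'K\xi(\xi'K'K\xi)^{-1}\xi'K'\xi$. The second holds because
$\tr(H\Omega)_{ab}=\tr(M^{-1}M)_{ab}$ by the cyclic property of the trace.

Let $G_{p,T}=\E\tau(H)$, which is a real symmetric matrix.

\begin{lemma}\label{bounds}
As $p,T\rightarrow_{c}\infty$,

(i) $\Vert H\Vert=O(1)$ and $\Vert J\Vert_{1}=O(T\log T)$;

(ii) the eigenvalues of $G_{p,T}$ stay in a compact subset of $(0,\infty)$;

(iii) $\E\Vert\tau(H)-G_{p,T}\Vert=O(T^{-1/2})$, and
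$\tau(H)-G_{p,T}\rightarrow0$ a.s.
\end{lemma}

\paragraph{Proof of Lemma \ref{bounds}.}
(i) We have $H=\Omega^{-1/2}P\Omega^{-1/2}$, where $P$ is the orthogonal
projection on the column space of $\Omega^{1/2}\Xi$. By (\ref{sandwich}),
$\Vert H\Vert\leq\Vert\Omega^{-1}\Vert=O(1)$. Further,
$\Vert J\Vert_{1}\leq2T+\Vert\Omega^{-1/2}\Vert\tr\Omega^{1/2}$, while
(\ref{sandwich}) and (\ref{singular}) give
$\tr\Omega^{1/2}\leq2\sqrt{2z}\sum_{j}\sigma_{j}=O(T\log T)$.

(ii) The upper bound follows from (i). Let $Q$ be the orthogonal projection on
the column space of $K\xi$. By (\ref{sandwich}),
\[
2zH\geq I_{2}\otimes\xi(\xi'K'K\xi)^{-1}\xi'=I_{2}\otimes K^{-1}Q(K')^{-1}.
\]
As $Q$ has rank $p$, the trace of $K^{-1}Q(K')^{-1}$ is at least the sum of the
$p$ smallest eigenvalues of $(KK')^{-1}$. By (\ref{singular}), this sum is at
least $p^{3}/(12T^{2})$. Hence $G_{p,T}\geq(p/T)^{3}I_{2}/(24z)$.

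(iii) Let $H^{(i)}$ and $P^{(i)}$ be the versions of $H$ and $P$ computed without
the $i$-th column of $\xi$. Then $P-P^{(i)}$ is a projection of rank two, so
$\Vert\tau(H-H^{(i)})\Vert\leq2\Vert\Omega^{-1}\Vert/T$. Let $\E_{i}$ denote
expectation conditional on the first $i$ columns. Since
$\E_{i}H^{(i)}=\E_{i-1}H^{(i)}$,
\[
\tau(H)-G_{p,T}=\sum_{i=1}^{p}(\E_{i}-\E_{i-1})\,\tau(H-H^{(i)}).
\]
Azuma's (1967) inequality says that a sum of $p$ martingale differences, each
bounded by $b$ in absolute value, exceeds $\delta$ in absolute value with
probability at most $2\exp\{-\delta^{2}/(2pb^{2})\}$. For each entry of the above
sum, $b=O(1/T)$, so this probability is at most $2\exp\{-\delta^{2}T/C\}$ with
$C$ depending only on $z$. Integration over $\delta$ gives the first claim. The
bound is summable over all pairs $p\leq T$, so the Borel--Cantelli lemma gives
the second. $\square$

\begin{proposition}\label{equation}
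Every limit point $G$ of $G_{p,T}$ as $p,T\rightarrow_{c}\infty$ is positive
definite and satisfies (\ref{key}).
\end{proposition}

\paragraph{Proof of Proposition \ref{equation}.}
Let $A$ be a real skew-symmetric $T\times T$ matrix. Then $e^{\varphi A}$ is
orthogonal, so replacing $\xi$ by $e^{\varphi A}\xi$ does not change $\E H$. With
$\mathbf{A}=I_{2}\otimes A$, the derivative of $H$ with respect to $\varphi$ is
\[
\mathbf{A}H-H\mathbf{A}-H(\Omega\mathbf{A}-\mathbf{A}\Omega)H
=J\mathbf{A}H-H\mathbf{A}J'.
\]
For fixed $T$, it is bounded by Lemma \ref{bounds}(i). We may therefore
differentiate under the expectation, which gives
\begin{equation}
\E[J\mathbf{A}H]=\E[H\mathbf{A}J'].\label{invariance}
\end{equation}

Let $e_{1},...,e_{T}$ be the columns of $I_{T}$. Any $T\times T$ matrix $V$
satisfies
\[
\sum_{s,t}(e_{s}e_{t}'-e_{t}e_{s}')\,V\,e_{t}e_{s}'=(\tr V)I_{T}-V'.
\]
Take $A=e_{s}e_{t}'-e_{t}e_{s}'$ in (\ref{invariance}), multiply on the right by
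$I_{2}\otimes e_{t}e_{s}'/T$, and sum over $s$ and $t$. Applying the last display
to the blocks of $H$ and $J'$, and using (\ref{exact}), we get
\begin{equation}
\E[J(\tau(H)\otimes I_{T})]-\left(1-\frac{p}{T}\right)\E H
=\frac{1}{T}\E\left[JH^{\sharp}-H(J')^{\sharp}\right].\label{master}
\end{equation}
Here $\sharp$ transposes each of the four blocks in place, an operation that
increases either of our norms by at most a factor of four.

By Lemma \ref{bounds}(i), the right hand side of (\ref{master}) is $O(\log T)$ in
the norm $\Vert\cdot\Vert_{1}$. By parts (i) and (iii), replacing $\tau(H)$ by
$G_{p,T}$ on the left introduces an error $O(T^{1/2}\log T)$ in the same norm.
After this replacement, the left hand side equals
\[
\left[(\Omega+B_{p,T}\otimes I_{T})^{-1}-\E H\right]
(\Omega+B_{p,T}\otimes I_{T})(G_{p,T}\otimes I_{T}),
\]
where $B_{p,T}=(1-p/T)G_{p,T}^{-1}\geq0$. The last two factors have bounded
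inverses, by (\ref{sandwich}) and Lemma \ref{bounds}(ii). So the matrix in square
brackets is $O(T^{1/2}\log T)$ in the norm $\Vert\cdot\Vert_{1}$. Apply $\tau$ to
it, and evaluate the traces in the orthonormal eigenbasis of $K$. By
(\ref{spectrum}),
\[
G_{p,T}=\frac{1}{T}\sum_{j=1}^{T}
\left(\omega(\cot\theta_{j})+B_{p,T}\right)^{-1}+O(T^{-1/2}\log T).
\]

Now let $G_{p,T}\rightarrow G$ along a subsequence. Then $G>0$ by Lemma
\ref{bounds}(ii), and $B_{p,T}\rightarrow B=(1-c)G^{-1}$. Because
$\omega(x)\geq(1-z^{-1/2})I_{2}$, replacing $B_{p,T}$ by $B$ changes the summands
by $o(1)$, uniformly in $j$. What remains is a Riemann sum for
$\frac{1}{\pi}\int_{0}^{\pi}(\omega(\cot\theta)+B)^{-1}\dd\theta$, whose
integrand is bounded and continuous on $(0,\pi)$. The substitution
$x=\cot\theta$ yields (\ref{key}). $\square$

\subsubsection{Solving the equation}

\begin{proposition}\label{solution}
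If a real positive definite matrix $G$ satisfies (\ref{key}), then $g=G_{11}/c$
is the unique positive root of (\ref{quadratic}).
\end{proposition}

\paragraph{Proof of Proposition \ref{solution}.}
Let $B=(1-c)G^{-1}\geq0$. The determinant of $\omega(x)+B$ is positive for real
$x$, and it is a linear function of $x^{2}$ with slope $\beta=z+B_{11}-1>0$.
Hence it equals $\beta(x^{2}+\rho^{2})$ for some $\rho>0$. We have
\[
\int\frac{\nu(\dd x)}{x^{2}+\rho^{2}}=\frac{1}{\rho(1+\rho)},\qquad
\int\frac{(1+x^{2})\,\nu(\dd x)}{x^{2}+\rho^{2}}=\frac{1}{\rho}.
\]
On $2\times2$ matrices, the adjugate is a linear involution, and
$\adj(Y^{-1})=Y/\det Y$. Take the adjugate of both sides of (\ref{key}). The
terms that are odd in $x$ integrate to zero, and we obtain
\begin{equation}
\adj G=\frac{\bar{\omega}+B}{\beta\rho(1+\rho)},\qquad\text{where }
\bar{\omega}=\begin{pmatrix}z&1\\1&1+\rho\end{pmatrix}.\label{adjugate}
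\end{equation}

Both $\adj G$ and $B$ are scalar multiples of $G^{-1}$. By (\ref{adjugate}), so
is the non-zero matrix $\bar{\omega}$. Thus $B=(\kappa-1)\bar{\omega}$ for some
scalar $\kappa$, and $\kappa\geq1$ because $B_{11}\geq0$. Then
\[
\det(\omega(x)+B)=\kappa z\left(\kappa(1+\rho)-\rho+x^{2}\right)-\kappa^{2}-x^{2}.
\]
This polynomial vanishes at $x^{2}=-\rho^{2}$, that is,
\[
(\kappa-\rho)\left[\kappa z(1+\rho)-\kappa-\rho\right]=0.
\]
The second factor is positive since $z>1$ and $\kappa\geq1$. Therefore
$\kappa=\rho$.

It follows that $B=(\rho-1)\bar{\omega}$, $\beta=\rho z-1$, and
$\det\bar{\omega}=\beta+z$. Equation (\ref{adjugate}) becomes
$G=\adj\bar{\omega}/(\beta(1+\rho))$, so that $G_{11}=1/\beta$. The identity
$BG=(1-c)I_{2}$ now reads
\[
(\rho-1)(\beta+z)=(1-c)\beta(1+\rho).
\]
Substituting $\rho=(\beta+1)/z$, we get $c\beta^{2}-(z-c-cz)\beta-z(z-1)=0$,
which is (\ref{quadratic}) for $g=1/(c\beta)$. The product of the roots of
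(\ref{quadratic}) is negative, so only one of them is positive. $\square$

\bigskip

Denote this root by $g(z)$. The discriminant of (\ref{quadratic}) is
\[
(1+c)^{2}z^{2}-2c(3-c)z+c^{2}=(1+c)^{2}(z-b_{-})(z-b_{+}),
\]
and hence
\begin{equation}
g(z)=\frac{c-(1-c)z+(1+c)\sqrt{(z-b_{-})(z-b_{+})}}{2cz(z-1)}.\label{transform}
\end{equation}
By Propositions \ref{equation} and \ref{solution}, every limit point of the
bounded sequence $G_{p,T}$ has upper left entry $cg(z)$. Together with
(\ref{exact}) and Lemma \ref{bounds}(iii), this shows that, with probability one,
\[
\int\frac{\dd\tilde{F}_{p,T}(\lambda)}{z-\lambda}\rightarrow g(z)
\qquad\text{for all rational }z>1.
\]

Fix an outcome for which this holds, and let $\mu$ be a weak limit point of the
distributions $\tilde{F}_{p,T}$, all of which are supported on $[0,1]$. Then
$\int(z-\lambda)^{-1}\mu(\dd\lambda)$ equals (\ref{transform}) for rational
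$z>1$. By analyticity, the equality extends to $\mathbb{C}\setminus[0,1]$, with
the branch of the square root that is analytic off $[b_{-},b_{+}]$ and behaves as
$z$ at infinity.

The function $g$ extends continuously from the upper half-plane to $(0,1)$. By
the Stieltjes inversion formula, $\mu$ has density
$-\pi^{-1}\operatorname{Im}g(\lambda+\ii0)$ on $(0,1)$, and this is
(\ref{density}). The term $(1+c)\sqrt{(z-b_{-})(z-b_{+})}$ equals $-c$ at $z=0$
and $|2c-1|$ at $z=1$, so
\[
\mu\{0\}=\lim_{z\uparrow0}zg(z)=0,\qquad
\mu\{1\}=\lim_{z\downarrow1}(z-1)g(z)=\max\{0,2-1/c\}.
\]
Thus every weak limit point is $W(\lambda;c/(1+c),2c/(1+c))$, and by compactness
$\tilde{F}_{p,T}$ converges to it. By Lemma \ref{reduction}, so does $F_{p,T}$.
This proves Theorem \ref{main}. $\square$

\end{document}
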